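# Two Euler flows with one force: a short proof of the Bulut–Huynh–Palasek theorem, up to the Lipschitz threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulut, Huynh and Palasek proved that two $C^{1/2-}$ solutions of the Euler equations on $\mathbb T^d$, $d\ge3$, driven by one force, can leave any smooth initial state and reach any two smooth final states with the same mean. We give a short, self-contained proof by treating the difference of the two solutions as the state of a linear equation controlled by their average. The proof also gives more. It works for $d\ge2$, the velocities and the force are Hölder continuous with every exponent below $1$, and there are only countably many singular times.

## 1. Introduction

Fix $T>0$. On $[0,T]\times\mathbb T^d$ consider the forced Euler equations
$$
\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=f,\qquad \operatorname{div}u=0. \tag{E}
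$$

### Known results

**Theorem A** (Bulut–Huynh–Palasek [1, Theorem 1.1]). *Let $d\ge3$ and $0<\beta<\frac12$. Let $V_1,V_2,V_3$ be smooth divergence-free fields with the same mean. There exist $F\in C^0_tC_x^{2\beta-}$ and weak solutions $u,v\in C^{\beta-}_{t,x}$ of (E) with $f=\operatorname{div}F$ such that*
$$
u(0)=v(0)=V_1,\qquad u(T)=V_3,\qquad v(T)=V_2, \tag{1}
$$
*and $u,v,F$ are smooth for almost all times.*

The only proof I know of is the one in [1]. It applies the convex integration scheme of the Onsager conjecture [2, 3] to $u$ and $v$ alternately.

Other non-uniqueness theorems for (E) do not prescribe the final states. Vishik [4] constructed two-dimensional examples with vorticity in $L^p$, for any large finite $p$, from an unstable vortex. See [5, 6] for simplified proofs. Bruè, Colombo, Crippa, De Lellis and Sorella [7] obtained two bounded solutions from a particular smooth datum, with a $C^\alpha$ force for any given $\alpha<1$. Recent results for the unforced equations, such as [8, 9], start from special non-smooth data.

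### What is new

**Theorem B.** *Let $d\ge2$, and let $V_1,V_2,V_3$ be smooth divergence-free fields on $\mathbb T^d$ with the same mean. There exist a symmetric matrix field $F$ and weak solutions $u,v$ of (E) with $f=\operatorname{div}F$ that satisfy (1), such that:*

1. *$u,v,f\in C^\alpha([0,T]\times\mathbb T^d)$ and $F\in C^0_tC^{1,\alpha}_x$ for every $\alpha\in(0,1)$;*
2. *$u,v,F$ are smooth outside a closed countable set of times.*

Theorem B contains Theorem A and extends its range from $\beta<\frac12$ to $\beta<1$. This range is optimal, since two Lipschitz solutions with the same force and initial datum coincide by the $L^2$ energy estimate. It was suggested in [1] that $\frac12$ might be the threshold of flexibility for (E). For the flexibility expressed by (1), the threshold is $1$.

### The method

Write $u=a+w$ and $v=a-w$. These fields solve (E) with a common force exactly when $w$ solves a *linear* equation with coefficient $a$. We are free to choose $a$. The proof has three steps.

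1. A small oscillating $a$ can add to $w$ the projected divergence of any small symmetric matrix field supported where $w\ne0$ (§3).
2. By a connectedness argument, any nonzero $w$ can then be steered to any other (§4).
3. In particular, $\frac12W(2x)$ can be steered to $W(x)$. Rescaled copies of this one solution steer $0$ to $W$ (§5).

The Hölder exponent comes from the scaling in step 3 alone, so crude estimates suffice elsewhere. Step 1 uses a short iteration of Nash–Moser type, with a time-independent error and two inductive bounds. We need no local theory for the nonlinear Euler equations, gluing estimates, flow maps, material derivatives, Mikado flows or stationary phase. The tools used without proof are textbook ones: Sobolev embedding, interpolation, the Galerkin method, and Schauder estimates and analyticity for the Laplacian.

Several ingredients have precedents. The sum–difference variables are used for forced active scalars by Dai–Peng [10] and Dai–Friedlander [11], within convex integration. Producing a new direction from a closed loop of controls goes back to Chow [12], and related ideas were applied to fluids by Agrachev–Sarychev [13]. Rank-one decompositions and iteration with mollification come from Nash [14] and, for Euler, from De Lellis–Székelyhidi [15]. Repeating one scale-halving step is familiar from transport and mixing [16, 17].

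## 2. The linear equation

We take $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$; other periods follow by scaling. Let $\mathcal V$ be the space of smooth, divergence-free, mean-zero vector fields. A *stress* is a smooth symmetric matrix field on $\mathbb T^d$. For fields and stresses, "near" and "small" refer to the $C^\infty$ topology.

The Leray projection $\mathbb P=I-\nabla\Delta^{-1}\operatorname{div}$ is bounded on every $H^j$ and on $C^{1/2}$. Put
$$
a\odot w=a\otimes w+w\otimes a,\qquad \mathcal D=\mathbb P\operatorname{div},
$$
$$
\mathcal Rg=\nabla\Delta^{-1}g+(\nabla\Delta^{-1}g)^T-(\operatorname{div}\Delta^{-1}g)I .
$$
The operator $\mathcal D$ maps stresses to $\mathcal V$. If $g$ has mean zero, then $\mathcal Rg$ is symmetric and $\operatorname{div}\mathcal Rg=g$.

Suppose that $a,w$ are divergence-free and satisfy
$$
\partial_tw+\mathcal D(a\odot w)=0. \tag{L}
$$
Expanding $(a\pm w)\otimes(a\pm w)$ shows that $a+w$ and $a-w$ both solve (E) with the force
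$$
f=\partial_ta+\operatorname{div}(a\otimes a+w\otimes w). \tag{2}
$$
The pressure of $a\pm w$ is $\mp\Delta^{-1}\operatorname{div}\operatorname{div}(a\odot w)$.

**Lemma 1.** *Let $a:[0,1]\to\mathcal V$ be smooth. For any initial or final value in $\mathcal V$, equation (L) has a unique smooth solution $w:[0,1]\to\mathcal V$. If $\lambda\ge1$ and*
$$
\|\nabla a(t)\|_{C^j}+\|w(0)\|_{H^j}\le C_0\lambda^j\qquad(0\le j\le N,\ 0\le t\le1),
$$
*then $\|w(t)\|_{H^j}\le C(d,N,C_0)\lambda^j$ for the same $j$ and $t$.*

*Proof.* The equation reads $\partial_tw+\mathbb P(a\cdot\nabla w+w\cdot\nabla a)=0$. Let
$$
E=\sum_{|\gamma|\le N}\lambda^{-2|\gamma|}\|\partial^\gamma w\|_{L^2}^2 .
$$
Apply $\partial^\gamma$ to the equation and pair with $\partial^\gamma w$. The projection drops out, and $a\cdot\nabla\partial^\gamma w$ contributes zero. Each remaining term is a product of $\nabla^{j+1}a$ and $\nabla^{|\gamma|-j}w$ with $0\le j\le|\gamma|$, so its $L^2$ norm is at most $C\lambda^{|\gamma|}E^{1/2}$. Hence $|E'|\le CE$, which gives the bound and uniqueness. The same estimate, with $\lambda=1$ and every $N$, holds for the Fourier–Galerkin approximations and gives existence. ∎

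**Definition.** Let $W_0,W_1\in\mathcal V$. A *path* from $W_0$ to $W_1$ is a pair $(a,w)$ of divergence-free, mean-zero fields solving (L) on $[0,1]$, with $w(0)=W_0$ and $w(1)=W_1$, such that:

- $a\in C_t^2C_x^2$ and $w\in C^1_tC^2_x$;
- $a=0$ near $t=0$ and $t=1$, so that $w$ is independent of time there;
- $a,w$ are smooth outside a closed countable set of times.

We write $W_0\sim W_1$ if such a path exists.

For every $\tau\ne0$, equation (L) is invariant under
$$
(a,w)\longmapsto\Big(\tfrac1\tau\, a\big(\tfrac{t-t_0}\tau\big),\ w\big(\tfrac{t-t_0}\tau\big)\Big). \tag{3}
$$
So paths can be run on any interval, reversed and concatenated. Taking $a=0$ gives $W\sim W$. Thus $\sim$ is an equivalence relation.

## 3. Removing a small stress where the field does not vanish

**Proposition 2.** *Suppose that $W_*\in\mathcal V$ has no zero on a compact set $K$. Then $W+\mathcal DR\sim W$ for all $W\in\mathcal V$ near $W_*$ and all small stresses $R$ supported in $K$. The smallness required of $R$ does not depend on $W$.*

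Set
$$
m=d+5,\qquad N=13m^2 .
$$
In the next two lemmas, $M\ge1$ is fixed, $W\in\mathcal V$ satisfies $\|W\|_{C^{N+2}}\le M$, and $\lambda$ is a positive integer. Constants implicit in $\lesssim$ depend only on $d$ and $M$.

We will use the control $a=\partial_tX$, where $X$ is a small closed loop in $\mathcal V$ of spatial frequency $\lambda$. Its leading effect is to subtract from $R$ the integral in (4) below. We first show that this integral can be prescribed exactly.

**Lemma 3.** *Let $\varepsilon>0$, and let $S$ be a stress with $\|S\|_{C^j}\le\varepsilon^2\lambda^{1+j}$ for $0\le j\le N+2$. Suppose that $|W|\ge1/M$ on the closed $1/\lambda$-neighbourhood $U$ of $\operatorname{supp}S$. Then there is a smooth $X:[0,1]\to\mathcal V$, supported in $U$ and vanishing near $t=0$ and $t=1$, such that*
$$
\int_0^1X\odot(W\cdot\nabla\partial_tX)\,dt=S,\qquad 
\|X\|_{C_t^3C^j_x}\lesssim\varepsilon\lambda^j\quad(0\le j\le N+1). \tag{4}
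$$

*Proof.* **Decomposing $S$.** Let $\xi\in\mathbb R^d\setminus\{0\}$. Since $d\geq2$, the integer vectors $e$ not parallel to $\xi$ have dense directions, so their squares $e\otimes e$ span the symmetric matrices. For each such $e$ there is an integer vector $k\perp e$ with $k\cdot\xi\ne0$, because integer vectors span $e^\perp$.

Surjectivity is an open condition and the unit sphere is compact. Hence there is a finite family of pairs $e_i\perp k_i$ of nonzero integer vectors, depending only on $d$, such that
$$
L_\xi:(c_i)\longmapsto\sum_ic_i\,(k_i\cdot\xi)\,e_i\otimes e_i
$$
maps onto the symmetric matrices for every $\xi\ne0$. Its right inverse $L_\xi^*(L_\xi L_\xi^*)^{-1}$ is smooth in $\xi\neq0$. Applying it with $\xi=W(x)$, we get smooth functions $c_i$, supported in $\operatorname{supp}S$, with
$$
S=12\varepsilon^2\lambda\sum_ic_i\,(k_i\cdot W)\,e_i\otimes e_i,\qquad 
\|c_i\|_{C^j}\lesssim\lambda^j\quad(0\le j\le N+2). \tag{5}
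$$

**One summand.** Fix $i$ and drop it from the notation. The matrix $J=|k|^{-2}(e\otimes k-k\otimes e)$ satisfies $Jk=e$. It is antisymmetric, so $J\nabla\phi\in\mathcal V$ for every smooth function $\phi$. The $\mathbb R^4$-valued functions
$$
g(\theta)=(\cos2\theta,\sin2\theta,\cos\theta,\sin\theta),\qquad
h(\theta)=(\cos2\theta,\sin2\theta,-\cos\theta,-\sin\theta)
$$
satisfy
$$
h\cdot g=h'\cdot g=h\cdot g'=0,\qquad h'\cdot g'=3. \tag{6}
$$
Let $G$ be a periodic primitive of $g$. Let $\chi$ be a cutoff supported in $U$, equal to $1$ near $\operatorname{supp}S$, with $\|\chi\|_{C^j}\lesssim\lambda^j$ for $j\le N+2$. For $l=1,\dots,4$ define
$$
A_l=\frac\varepsilon\lambda J\nabla\big(c\,h_l(\lambda k\cdot x)\big),\qquad
B_l=\frac\varepsilon\lambda J\nabla\big(\chi\, G_l(\lambda k\cdot x)\big).
$$
These fields lie in $\mathcal V$, are supported in $U$, and have $C^j$ norms $\lesssim\varepsilon\lambda^j$ for $j\le N+1$. Outside $\operatorname{supp}S$ we have $A_l=0$. Near $\operatorname{supp}S$ we have
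$$
A_l=\varepsilon\big(c\,h_l'\,e+\lambda^{-1}h_l\,J\nabla c\big),\qquad
B_l=\varepsilon g_l\,e,\qquad 
W\cdot\nabla B_l=\varepsilon\lambda(k\cdot W)\,g_l'\,e .
$$
By (6), therefore, on all of $\mathbb T^d$,
$$
\sum_lA_l\odot B_l=0,\qquad 
\sum_lA_l\odot(W\cdot\nabla B_l)=6\varepsilon^2\lambda\,c\,(k\cdot W)\,e\otimes e .
$$
Applying $W\cdot\nabla$ to the first identity and using the second gives
$$
\sum_l\big[A_l\odot(W\cdot\nabla B_l)-B_l\odot(W\cdot\nabla A_l)\big]=12\varepsilon^2\lambda\,c\,(k\cdot W)\,e\otimes e. \tag{7}
$$

**The loop.** Index all these pairs by $\nu=(i,l)$. Fix functions $\psi_\nu\in C_c^\infty(0,1)$ with disjoint supports and $\int(\psi_\nu')^2=1$. Put
$$
X=\sum_\nu\big(\psi_\nu'(t)A_\nu+\psi_\nu(t)B_\nu\big).
$$
We have $\int\psi_\nu\psi_\nu'=\int\psi_\nu'\psi_\nu''=0$ and $\int\psi_\nu\psi_\nu''=-1$. So the integral in (4) is the sum over $i$ of the left sides of (7). By (5), it equals $S$. ∎

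**Lemma 4.** *Put $\sigma=\lambda^{-m}$. Let $R$ be a stress with*
$$
\|R\|_{C^0}\le\sigma^2\lambda,\qquad 
\|R\|_{H^N}+\|W+\mathcal DR\|_{H^N}\le\sigma^3\lambda^N. \tag{8}
$$
*Suppose that $|W|\ge1/M$ on the closed $2/\lambda$-neighbourhood of $\operatorname{supp}R$. Then there are a stress $R'$ supported in that neighbourhood and a smooth path $(a,w)$ from $W+\mathcal DR$ to $W+\mathcal DR'$ such that*
$$
\|R'\|_{C^0}\lesssim\sigma^2\lambda^{1/2},\qquad 
\|R'\|_{H^N}+\|W+\mathcal DR'\|_{H^N}\lesssim\lambda^N, \tag{9}
$$
$$
\|a\|_{C^2_tC^2_x}+\|w-W\|_{C^1_tC^2_x}\lesssim\lambda^{-2}. \tag{10}
$$

*Proof.* **Construction.** Fix a smooth kernel $\rho$ supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,N$. Let $S$ be the convolution of $R$ with $\lambda^d\rho(\lambda\,\cdot)$. Then $\|S\|_{C^j}\lesssim\sigma^2\lambda^{1+j}$ for $j\le N+2$. By Taylor's formula, Sobolev embedding and (8),
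$$
\|R-S\|_{C^0}\lesssim\lambda^{m-N}\|R\|_{C^{N-m}}\lesssim\lambda^{m-N}\|R\|_{H^N}\le\sigma^2. \tag{11}
$$
Take $X$ from Lemma 3, with $\varepsilon$ a constant multiple of $\sigma$, and put $a=\partial_tX$. Let $w$ solve (L) with $w(0)=W+\mathcal DR$. Integrating (L) gives
$$
w(t)=W+\mathcal DR_t,\qquad\text{where}\quad R_t:=R-\int_0^ta\odot w\,ds .
$$
Set $R'=R_1$. It has the required support because $a$ does.

**Derivative bounds.** Let $0\le j\le N$. By (8) and interpolation, $\|R\|_{H^j}\lesssim\sigma\lambda^j$. In particular $\|w(0)\|_{L^2}\lesssim1$, and a second interpolation with (8) gives $\|w(0)\|_{H^j}\lesssim\lambda^j$. Also $\|\nabla a\|_{C^j}\lesssim\sigma\lambda^{j+1}\le\lambda^j$. Lemma 1 and the Leibniz rule now give
$$
\|w(t)\|_{H^j}\lesssim\lambda^j,\qquad 
\|a\odot w\|_{H^j}+\|R_t\|_{H^j}\lesssim\sigma\lambda^j .
$$
The case $j=N$ proves the second bound in (9). The case $j=d+3$ and Sobolev embedding give
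$$
\|w-W\|_{C^2}+\|\partial_tw\|_{C^2}\lesssim\|R_t\|_{H^{d+3}}+\|a\odot w\|_{H^{d+3}}\lesssim\sigma\lambda^{d+3}=\lambda^{-2}.
$$
Together with $\|a\|_{C_t^2C_x^2}\lesssim\sigma\lambda^2$, this proves (10).

**The gain.** The Lie bracket $W\cdot\nabla a-a\cdot\nabla W$ is divergence-free, so $\mathbb P$ fixes it. Hence
$$
\mathcal D(a\odot w)=W\cdot\nabla a+Y,\qquad 
Y:=(2\mathbb P-I)(a\cdot\nabla W)+\mathcal D\big(a\odot(w-W)\big).
$$
Since $\mathbb P$ is bounded on $C^{1/2}$, the bounds (4) and (10) give
$$
\|Y\|_{C^0}\lesssim\|a\|_{C^{1/2}}+\|a\|_{C^2}\|w-W\|_{C^2}\lesssim\sigma\lambda^{1/2}.
$$
Integrate by parts in time, and use (L) and (4):
$$
R'=R-\int_0^1\partial_tX\odot w\,dt
=R-\int_0^1X\odot\mathcal D(a\odot w)\,dt
=(R-S)-\int_0^1X\odot Y\,dt .
$$
By (11) and $\|X\|_{C^0}\lesssim\sigma$, this proves the first bound in (9). ∎

*Proof of Proposition 2.* Choose $r>0$ and $M\geq1$ so that $\|W_*\|_{C^{N+2}}<M$, and $|W_*|>1/M$ on the closed $r$-neighbourhood of $K$. Every $W$ near $W_*$ satisfies the same bounds.

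Let $b=1+\frac1{4m}$ and $\lambda_{n+1}=\lceil\lambda_n^b\rceil$. The right sides in (8) are $\lambda^{1-2m}$ and $\lambda^{N-3m}$, and
$$
b(2m-1)<2m-\tfrac12,\qquad b(N-3m)=N+\tfrac{m-3}4>N .
$$
So if the integer $\lambda_0$ is large, then (9) at $\lambda=\lambda_n$ implies (8) for $R'$ at $\lambda=\lambda_{n+1}$, for every $n$. Fix such a $\lambda_0$, depending only on $d,M,r$, large enough that also
$$
\sum_n2/\lambda_n\le r,\qquad \|W\|_{H^N}\le\tfrac12\lambda_0^{N-3m}.
$$

Every small stress $R$ supported in $K$ satisfies (8) at $\lambda_0$. Starting from it, apply Lemma 4 successively with $\lambda=\lambda_0,\lambda_1,\dots$, keeping $W$ fixed. The support hypothesis holds at every step because $\sum 2/\lambda_n\le r$. We obtain a sequence of smooth paths, each starting where the previous one ends.

Using (3), run the $n$-th path on $[\frac12-2^{-n-1},\frac12-2^{-n-2}]$. On that interval the left side of (10) is $\lesssim8^n\lambda_n^{-2}$, which tends to $0$. Setting $(a,w)=(0,W)$ on $[\frac12,1]$ therefore gives a path from $W+\mathcal DR$ to $W$, smooth for $t\ne\frac12$. ∎

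## 4. Any two nonzero fields are joined by a path

To reach the zeros of the field, we use the nonlocality of the pressure.

**Lemma 5.** *Let $K\subset\mathbb T^d$ be a closed ball of positive radius, and let $x\notin K$. There is a stress $Q$ supported in $K$ with $\mathcal DQ(x)\ne0$.*

*Proof.* Let $\Gamma$ be the Green function of $\Delta$ on $\mathbb T^d$. For $Q$ supported in $K$,
$$
\mathcal DQ(x)=-\sum_{i,j}\int_K(\nabla\partial_i\partial_j\Gamma)(x-y)\,Q_{ij}(y)\,dy .
$$
If this vanished for every $Q$, then $\nabla^3\Gamma$ would vanish on an open set. But $\nabla^3\Gamma$ is harmonic, hence analytic, on the connected set $\mathbb T^d\setminus\{0\}$. It would then vanish on that whole set, which is impossible because $\Gamma$ is unbounded near $0$. ∎

**Proposition 6.** *$W_0\sim W_1$ for all $W_0,W_1\in\mathcal V\setminus\{0\}$.*

*Proof.* The space $\mathcal V\setminus\{0\}$ is connected, so it suffices to show that its equivalence classes are open. Fix $W_*\ne0$ and a closed ball $K$ on which $W_*$ has no zero.

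For each $x\in\mathbb T^d$ choose a stress $Q_x$ supported in $K$ such that $(W_*+\mathcal DQ_x)(x)\ne0$. If $W_*(x)\ne0$, take $Q_x=0$. Otherwise $x\notin K$, and any nonzero multiple of the stress in Lemma 5 will do. By Proposition 2, we may take $Q_x$ so small that
$$
W\sim W+\mathcal DQ_x\qquad\text{for all }W\text{ near }W_*. \tag{12}
$$
Let $K_x$ be a closed ball centred at $x$ on which $W_*+\mathcal DQ_x$ has no zero. For all $W$ near $W_*$ and all small stresses $R$ supported in $K_x$,
$$
W\ \sim\ W+\mathcal DQ_x\ \sim\ W+\mathcal DQ_x+\mathcal DR\ \sim\ W+\mathcal DR. \tag{13}
$$
The first and last relations are (12), applied to $W$ and to $W+\mathcal DR$. The middle one is Proposition 2 for the field $W_*+\mathcal DQ_x$ and the set $K_x$.

The interiors of finitely many balls $K_{x_1},\dots,K_{x_n}$ cover $\mathbb T^d$. Let $\chi_1,\dots,\chi_n$ be a subordinate smooth partition of unity. Every $z\in\mathcal V$ can be written as
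$$
z=\sum_{i=1}^n\mathcal D(\chi_i\mathcal Rz).
$$
If $z$ is small, so is each stress $\chi_i\mathcal Rz$. Adding the $n$ terms one at a time by (13) gives $W_*\sim W_*+z$. ∎

## 5. Proof of Theorem B

**Normalisation.** Let $\bar V$ be the common mean. The Galilean transformation
$$
u\mapsto\bar V+u(t,x-t\bar V),\qquad F\mapsto F(t,x-t\bar V)
$$
preserves (E) and properties 1 and 2. So it suffices to treat the mean-zero data $V_1-\bar V$ and $V_i(\cdot+T\bar V)-\bar V$, $i=2,3$. Thus assume $V_1,V_2,V_3\in\mathcal V$. Since the data are arbitrary, the scaling $(u,F)\mapsto(cu(ct,x),c^2F(ct,x))$ and a time translation let us replace $[0,T]$ by $[-1,2]$.

**The outer intervals.** Let $\eta(t)$ be smooth, with $\eta(-1)=\eta(2)=1$ and $\eta=0$ near $[0,1]$.

- On $[-1,0]$ put $a=\eta V_1$ and $w=0$.
- On $[1,2]$ put $a=\frac12\eta\,(V_3+V_2)$, and solve (L) backwards from $w(2)=\frac12(V_3-V_2)$ by Lemma 1.

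It remains to join $0$ to $W:=w(1)$ on $[0,1]$. If $W=0$, take $a=w=0$ there.

**The middle interval.** If $W\neq0$, Proposition 6 gives a path $(a_*,w_*)$ from $\frac12W(2\,\cdot)$ to $W$. For $n\ge0$ let
$$
I_n=\Big[\frac1{n+2},\frac1{n+1}\Big],\qquad \tau_n=|I_n|=\frac1{(n+1)(n+2)} .
$$
For $t\in I_n$ put $s=(t-\frac1{n+2})/\tau_n$ and define
$$
a(t,x)=2^{-n}\tau_n^{-1}a_*(s,2^nx),\qquad w(t,x)=2^{-n}w_*(s,2^nx).
$$
This pair solves (L) on $I_n$, because $\mathbb P$ commutes with integer dilations. It takes $2^{-n-1}W(2^{n+1}\cdot)$ to $2^{-n}W(2^n\cdot)$. Near each endpoint of $I_n$ we have $a=0$ and $w$ independent of time, so consecutive pieces join smoothly.

On $I_n$ the force (2) is
$$
f(t,x)=2^{-n}\Big[\tau_n^{-2}\big(\partial_sa_*+a_*\cdot\nabla a_*\big)+w_*\cdot\nabla w_*\Big](s,2^nx).
$$
By the definition of a path, the fields $a_*$, $w_*$, $\partial_sa_*+a_*\cdot\nabla a_*$ and $w_*\cdot\nabla w_*$ are $C^1$ on $[0,1]\times\mathbb T^d$. Hence, for $0<\alpha<1$,
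$$
\|(a,w,f)\|_{C^\alpha(I_n\times\mathbb T^d)}\le C\,2^{-n}\tau_n^{-2}\big(2^n+\tau_n^{-1}\big)^\alpha\le C'(n+2)^4\,2^{-(1-\alpha)n},
$$
with constants independent of $n$. The right side is summable. So $a,w,f$, extended by zero at $t=0$, belong to $C^\alpha([0,1]\times\mathbb T^d)$.

**Conclusion.** On $[-1,2]$ put $u=a+w$ and $v=a-w$, and let $f$ be given by (2). These three fields are $C^\alpha$ in space and time for every $\alpha<1$. By §2, both $u$ and $v$ solve (E) classically for $t\ne0$. They are continuous across $t=0$, so they are weak solutions on the whole interval. By construction,
$$
u(-1)=v(-1)=V_1,\qquad u(2)=V_3,\qquad v(2)=V_2 .
$$

The force has mean zero, so $f=\operatorname{div}F$ with $F=\mathcal Rf$. By interpolation, $f\in C^0_tC^\alpha_x$ for every $\alpha<1$. Schauder estimates then give $F\in C^0_tC^{1,\alpha}_x$.

Finally, $u,v,F$ are smooth except at $t=0$ and at the rescaled copies, one in each $I_n$, of the exceptional times of $(a_*,w_*)$. These times form a closed countable set. This proves Theorem B, and with it Theorem A. ∎
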